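\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\1}{\mathbf 1}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\HH}{\mathbf H}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
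\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator*{\colim}{colim}

\title{Smooth models for motivic spectra and their infinite loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic zero, we prove that a compact motivic spectrum becomes a direct summand of a smooth affine variety after enough $\P^1$-suspensions if and only if its motive has nonpositive Chow weights. The same condition decides whether the infinite loop spaces of these suspensions are retracts of plus constructions on smooth ind-varieties. We also prove that, for every smooth projective variety $X$, the infinite loop space of $\MGL\wedge X_+$ is a filtered colimit of smooth projective varieties.
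\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero. Bachmann, Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{BEHKSY} proved that the infinite loop spaces of $\1$, $\mathrm{MSL}$ and $\MGL$ are plus constructions on smooth ind-schemes, which are Hilbert schemes of points. This paper asks which motivic spectra have models of this kind. Behind that question lies a more basic one: which stable motivic homotopy types occur in smooth varieties?

There is a well-known obstruction. Compact objects of $\DM(k)$ carry Bondarko's Chow weight structure \cite{Bondarko}, which we index so that $N[w]$ has weight $w$ when $N$ is a Chow motive. Thus $M$ has weights $\leq 0$ if and only if $[M,N[w]]=0$ for all Chow motives $N$ and all $w>0$. The motive of a smooth variety has weights $\leq0$; this is the motivic form of Deligne's bound on the weights of its cohomology. We show that, stably and up to retracts, there is no other obstruction. Call a motivic space \emph{ind-smooth} if it is a filtered colimit in $\HH(k)$ of smooth varieties.

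\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic zero and let $E\in\SH(k)$ be compact. The following are equivalent.
\begin{enumerate}
\item The motive $M(E)\in\DM(k)$ has weights $\leq 0$.
\item For all large $n$, $\Sigma^n_\T E$ is a direct summand of $\Sigma^\infty_\T U_+$ for some smooth affine variety $U$.
\item For all large $n$, $\Omega^\infty_\T\Sigma^n_\T E$ is a retract of $\sX^+$ for some ind-smooth motivic space $\sX$.
\item For all large $n$, $\Omega^\infty_\T\Sigma^n_\T(\MGL\wedge E)$ is ind-smooth.
\end{enumerate}
\end{thm}

The plus construction is taken in Nisnevich sheaves. In (3), one can take for $\sX$ a telescope of Hilbert schemes of framed points equipped with a map to $U$.

Condition (1) is preserved by fibers and extensions, and nothing of the sort is visible in (2). For instance, the fiber of an arbitrary stable map between smooth varieties is, after suspension, a summand of a single smooth variety. The theorem has unstable, dual and rational versions. For a projective scheme $p\colon Y\to\Spec k$, possibly singular, write $\Sigma^\infty_\T Y_+$ for $p_!p^!\1$.

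\begin{cor}\label{cor:main}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item Let $K$ be a compact pointed motivic space. Then $M(K)$ has weights $\leq0$ if and only if some $\Sigma^n_\T K$ is a retract in $\HH(k)$ of a smooth affine variety.
\item Let $E\in\SH(k)$ be compact. Then $M(E)$ has weights $\geq0$ if and only if some $\Sigma^n_\T E$ is a direct summand of $\Sigma^\infty_\T Y_+$ with $Y$ projective.
\item A compact motive $M\in\DM(k,\Q)$ has weights $\leq0$ if and only if some $M(n)[2n]$ is a direct summand of the motive of a smooth affine variety.
\end{enumerate}
\end{cor}

One motivation for \cite{BEHKSY} was Hopkins' Wilson space hypothesis, which asserts that the spaces of $\MGL$ have pure Tate motives \cite[Conjecture~1.6]{BEHKSY}. Our second theorem shows that the purity in this assertion is not special to Tate objects, and that it has a geometric cause. It is an analogue for algebraic cobordism of the description of $K$-theory by Grassmannians.

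\begin{thm}\label{thm:pure}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item For every smooth projective variety $X$ and every $n\geq0$, the space $\Omega^\infty_\T\Sigma^n_\T(\MGL\wedge X_+)$ is a filtered colimit in $\HH(k)$ of smooth projective varieties. In particular, its motive is a filtered colimit of Chow motives.
\item Let $E\in\SH(k)$ be compact. Then $M(E)$ is a Chow motive if and only if $\Omega^\infty_\T\Sigma^n_\T(\MGL\wedge E)$ is a filtered colimit of smooth projective varieties for all large $n$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not know whether one can take $n=0$ in Theorem~\ref{thm:main} when $E$ is very effective, and we do not control the complementary summand in (2). In Theorem~\ref{thm:pure}, the transition maps are motivic maps and need not be morphisms of schemes. We do not identify the Chow motives that occur, so the Tate part of Hopkins' hypothesis is not addressed here.
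\end{rem}

The closest earlier results that we know concern spheres and suspensions. Asok, Doran and Fasel \cite{ADF} showed that $S^{2n,n}$ is an affine quadric and that $S^{p,q}$ has no smooth model for $p>2q$. Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO} constructed smooth models for $\P^1$-suspensions of smooth affine varieties. On the side of motives, smooth varieties \emph{generate} the nonpositive half of the weight structure \cite{Bondarko,BK}, but generation allows arbitrary extensions, and the whole difficulty is to realize these geometrically.

The proof of $(1)\Rightarrow(2)$ runs as follows. In Section~\ref{sec:supports} we trade smooth varieties for the compactly supported cohomology of singular affine schemes, where the fiber of pullback along a finite morphism is easy to realize. In Sections~\ref{sec:moving} and~\ref{sec:fibers} we compare the relevant stable maps with such pullbacks. This uses the affine representability theorem of Asok, Hoyois and Wendt \cite{AHW}, and a decomposition of the diagonal of $\P^1$ that makes supports finite. In Section~\ref{sec:weights} we descend from motives to spectra along $\1\to\MGL$, in the spirit of \cite{BKWX,HP}. Section~\ref{sec:hilb} treats infinite loop spaces by the methods of \cite{BEHKSY}.

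\section{Affine schemes and compact supports}\label{sec:supports}

Schemes are separated and of finite type over $k$, unless they are said to be local. Smooth varieties are quasi-projective and need not be connected. We write $E\{n\}=\Sigma^n_\T E$ for $n\in\Z$, and $\Sigma^\infty_+X=\Sigma^\infty_\T X_+$. Connectivity refers to the homotopy $t$-structure, so $\1\{n\}$ is $n$-connective.

We use the six operations on $\SH$ \cite{CD}. For $p\colon Y\to S$, put
\[
C_S(Y)=p_!\1\in\SH(S),\qquad C(Y)=C_{\Spec k}(Y).
\]
This construction commutes with base change and takes fiber products over $S$ to smash products. A proper $S$-morphism $g\colon Z\to Y$ induces $g^*\colon C_S(Y)\to C_S(Z)$. If $g$ is a closed immersion, the fiber of $g^*$ is $C_S(Y-Z)$. If $Y$ is smooth, then $C(Y)\simeq\Th_Y(-T_Y)$. This is $\Sigma^\infty_+Y\{-d\}$ when $T_Y$ is stably trivial of rank $d$, and it is the dual of $\Sigma^\infty_+Y$ when $Y$ is projective.

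\begin{lem}\label{lem:conn}
\begin{enumerate}
\item For every scheme $Y$, the spectrum $C(Y)$ is compact and $(-\dim Y)$-connective, and its motive has weights $\leq0$.
\item If $K\in\SH(k)$ is compact, there is an $N$ such that $[K,G]=0$ for all $N$-connective $G$. For $K=\1$ one can take $N=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), stratify $Y$ by smooth schemes with trivial tangent bundles. Statement (2) holds for shifts and twists of smooth varieties by Morel's connectivity theorem \cite{MorelConn} and the bound on Nisnevich cohomological dimension. It passes to extensions and retracts.
\end{proof}

The following construction is a variant of those in \cite{ADF,ADO}.

\begin{lem}\label{lem:model}
Let $Y\subset\A^n$ be the zero scheme of $h_1,\dots,h_s$, and let
\[
Q(h)=\Bigl\{(x,y,z)\in\A^n\times\A^s\times\A^1 \Bigm| \sum_i h_i(x)y_i=z(1-z)\Bigr\},
\]
pointed by $(0,0,1)$. Then $Q(h)$ is a smooth affine hypersurface, and it is equivalent to $\A^n/(\A^n-Y)$ as a pointed motivic space. In particular, $\Sigma^\infty_\T Q(h)\simeq C(Y)\{n\}$.
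\end{lem}

\begin{proof}
Where all the $h_i$ vanish we have $2z-1=\pm1$, so $Q(h)\to\A^n$ is smooth. Let $V_0$ and $V_1$ be the complements of $\{h=0,z=1\}$ and $\{h=0,z=0\}$, respectively. Each $V_i\to\A^n$ is an affine bundle over $Y$ and over $\A^n-Y$. By the gluing theorem \cite[\S3, Theorem~2.21]{MV}, it is an equivalence in $\HH(\A^n)$. Hence $V_0$ and $V_1$ are contractible. They cover $Q(h)$, and $V_0\cap V_1$ is an affine bundle over $\A^n-Y$. Therefore
\[
Q(h)\simeq Q(h)/V_1\simeq V_0/(V_0\cap V_1)\simeq\A^n/(\A^n-Y).
\]
The suspension spectrum of the last space is the cofiber of $C(\A^n-Y)\{n\}\to C(\A^n)\{n\}$.
\end{proof}

Let $\sS\subset\SH(k)$ be the class of retracts of the spectra $C(Y)\{n\}$, with $Y$ affine and $n\in\Z$. An affine scheme embeds in $\A^n$ for all large $n$. By Lemma~\ref{lem:model}, every object of $\sS$ thus satisfies condition (2) of Theorem~\ref{thm:main}.

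\begin{lem}\label{lem:S}
\begin{enumerate}
\item The class $\sS$ is closed under finite sums and under $E\mapsto E[-1]$.
\item It contains $\Th_X(\xi)$ for every smooth variety $X$ and every $\xi\in K(X)$.
\item If $g\colon Z\to Y$ is a finite morphism of affine schemes, the fiber of $g^*\colon C(Y)\to C(Z)$ belongs to $\sS$.
\end{enumerate}
\end{lem}

\begin{proof}
Closure under sums follows from $C(Y\times\A^1)\simeq C(Y)\{-1\}$ by taking disjoint unions. The restriction $C(\A^1)\to C(\{0\})$ is null by Lemma~\ref{lem:conn}(2). Hence $\1[-1]$ is a summand of $C(\Gm)$, which proves (1).

For (2), we may assume $X$ connected and, by Jouanolou's device, affine. Then $\xi\simeq \sO^n-T_X-V$ for some vector bundle $V$ and some $n$, and $\Th_X(\xi)\simeq C(V)\{n\}$.

For (3), let $Y'$ be the spectrum of the finitely generated algebra $\sO(Y)\times_{\sO(Z)}\sO(Z)[t]$, formed using $t\mapsto0$. Then $Y$ is closed in $Y'$, and $Z\times\A^1\to Y'$ is finite and an isomorphism over $Y'-Y$. Thus
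\[
C(Y')\simeq C(Y)\times_{C(Z)}C(Z\times\A^1).
\]
Since $C(Z\times\A^1)\to C(Z)$ is null, $\fib(g^*)$ is a summand of $C(Y')$.
\end{proof}

\section{A moving lemma}\label{sec:moving}

Let $p\colon B\to\Spec k$ be a scheme, $\partial\subset B$ a closed subscheme, and $u$ the inclusion of its complement. We put
\[
\Gamma(B,\partial)=p_*u_!\1,\qquad \pi^m(B,\partial)=[\1_B,u_!\1\{m\}].
\]
Both are contravariant in the pair and invariant under affine bundles. If $B$ is proper, then $\Gamma(B,\partial)=C(B-\partial)$. If $X$ is smooth, then
\[
\pi^m(X\times B,X\times\partial)=[\Sigma^\infty_+X,\Gamma(B,\partial)\{m\}].
\]

For $m\geq2$, consider the quadric
\[
Q=Q_{2m}=\{(x,y,z)\in\A^m\times\A^m\times\A^1\mid x\cdot y=z(1-z)\}
\]
and the subvariety $D=\{x=0,z=1\}\cong\A^m$, which contains the base point. By Lemma~\ref{lem:model} and its proof, $Q\simeq\T^m$ and $Q-D$ is contractible. We first express a generator of $\pi^m(Q,D)$ as restriction to a closed subscheme.

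\begin{lem}\label{lem:link}
Let $u\colon Q-D\to Q$ be the inclusion. There are an integer $N$ and a closed subscheme $Z\subset Q\times\A^N$ such that the restriction $C_Q(Q\times\A^N)\{N\}\to C_Q(Z)\{N\}$ is identified with a map
\[
\theta\colon\1_Q\to u_!\1\{m\}
\]
whose class in $\pi^m(Q,D)=[\Sigma^\infty_\T(Q/D),\1\{m\}]$ is an equivalence.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $D$, let $q_1,\dots,q_s$ generate $I^2$, and put $N=ms$. Consider
\[
b\colon Q\times(\A^m)^s\to\A^m,\qquad b=x+\sum_iq_iw_i.
\]
Where $z\neq0$, the ideal $I$ is generated by the coordinates of $x$, so $b=(1+A)x$ for a matrix $A$ with entries in $I$. Hence
\[
b^{-1}(0)=(D\times\A^N)\sqcup Z
\]
for a closed subscheme $Z$ lying over $Q-D$. There the $q_i$ generate the unit ideal, so $Z$ is an affine bundle over $Q-D$, and $b$ trivializes its normal bundle. Homotopy purity over $Q$ gives
\[
C_Q(Z)\{N\}\simeq\Sigma^\infty_\T\bigl(\A^N_Q/(\A^N_Q-Z)\bigr)\simeq u_!\1\{m\}.
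\]
This defines $\theta$.

The image of $\theta$ in $[\Sigma^\infty_+Q,\1\{m\}]$ is the collapse map $c_Z$ of the framed subvariety $Z\subset Q\times\A^N$. Let $c_D$ be the collapse map of $D\times\A^N$, also framed by $b$. By naturality of purity, $c_Z+c_D$ is the composite of $b$ with the collapse map $\Sigma^\infty_+\A^m\to\1\{m\}$, which is null. So $c_Z=-c_D$. Let $\tilde Q$ be the fiber of $\Sigma^\infty_+Q\to\1$. Since $D$ and $Q-D$ are contractible, the maps $\tilde Q\to\Sigma^\infty_\T(Q/D)$ and $c_D|\tilde Q$ are equivalences. The lemma follows.
\end{proof}

\begin{lem}\label{lem:kan}
Let $B$ be a smooth affine variety and $j\geq0$. Every pointed motivic map $B_+\wedge S^j\to Q$ is represented by a morphism $B\times\Delta^j\to Q$ that sends $B\times\partial\Delta^j$ to the base point. Here $\Delta^j\cong\A^j$ is the algebraic simplex.
\end{lem}

\begin{proof}
We use the following facts from \cite[\S\S3.3 and 4.2]{AHW}. The simplicial set $Q(B\times\Delta^\bullet)$ is weakly equivalent to $(\Lmot Q)(B)$. The quadric is $G/H$ for the split groups $G=\mathrm{SO}_{2m+1}$ and $H=\mathrm{SO}_{2m}$, and $G\to G/H$ is Zariski-locally trivial. Finally, every Nisnevich-locally trivial $H$-torsor on $B\times\A^n$ is pulled back from $B$.

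It remains to see that $Q(B\times\Delta^\bullet)$ is a Kan complex. Two maps to $G/H$ that classify isomorphic $H$-torsors differ by a map to $G$. So every simplex lies in the orbit of one of its vertices under the simplicial group $G(B\times\Delta^\bullet)$. Thus $Q(B\times\Delta^\bullet)$ is a disjoint union of quotients of a simplicial group by simplicial subgroups, and these are Kan complexes.
\end{proof}

Fix a smooth projective variety $P_0$ and an integer $j\geq0$. Let
\[
P=P_0\times\P^j,\qquad U=P_0\times\Gm^j,\qquad\partial=P-U,
\]
where $\Gm^j\subset\P^j$ is the open torus. Let $\tilde P_0\to P_0$ be a Jouanolou device, that is, an affine scheme that is a torsor under a vector bundle. For $\P^j$ we take the device
\[
J_j=\{(\xi,\eta)\in\A^{j+1}\times\A^{j+1}\mid\xi\cdot\eta=1\}/\Gm,\qquad(\xi,\eta)\mapsto[\xi].
\]
Put $\tilde P=\tilde P_0\times J_j$ and let $\tilde\partial$ be the preimage of $\partial$. The map $(\xi,\eta)\mapsto(\xi_i\eta_i)_i$ defines a morphism of pairs
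\[
\mu\colon(\tilde P,\tilde\partial)\to(\tilde P_0\times\Delta^j,\tilde P_0\times\partial\Delta^j),
\]
with a section given by $t\mapsto(t,(1,\dots,1))$. By descent for the closed cover of $\partial\Delta^j$ by its faces, $\Gamma$ of the target is $C(P_0)[-j]$. We obtain a split monomorphism
\[
\mu^*\colon C(P_0)[-j]\to\Gamma(\tilde P,\tilde\partial)\simeq C(U).
\]

\begin{prop}\label{prop:moving}
Let $Y$ be an affine scheme, $m_0\in\Z$, and $\alpha\colon C(Y)\to C(P_0)\{m_0\}[-j]$ a map. Let $n$ be large enough and put $m=m_0+n$. Then there are a pointed smooth affine hypersurface $X$, an equivalence $\Sigma^\infty_\T X\simeq C(Y)\{n\}$, and a morphism of pairs
\[
f\colon(X\times\tilde P,X\times\tilde\partial)\to(Q_{2m},D)
\]
such that:
\begin{enumerate}
\item the class $f^*\theta$ is the composite
\[
\Sigma^\infty_+X\to\Sigma^\infty_\T X\simeq C(Y)\{n\}\xrightarrow{\alpha}C(P_0)\{m\}[-j]\xrightarrow{\mu^*}C(U)\{m\};
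\]
\item the fibers of $f^{-1}(D)$ over $\tilde P-\tilde\partial$ have dimension at most $\dim X-(m-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $Y$ in an affine space, and for large $n$ put $K_n=\A^n/(\A^n-Y)$, so that $K_{n+1}\simeq K_n\wedge\T$. By duality, $\alpha\{n\}$ is a stable map $K_n\wedge P_{0+}\wedge S^j\to\T^m$. The source is compact, so for all large $n$ this is the stabilization of a pointed motivic map \cite[Theorem~5.2]{Voevodsky}. Let $X$ be the model of $K_n$ given by Lemma~\ref{lem:model}. Precomposing with $X_+\to K_n$ and applying Lemma~\ref{lem:kan}, we get a morphism
\[
f_0\colon X\times\tilde P_0\times\Delta^j\to Q
\]
that is constant on the boundary. Under the descent isomorphism above, $f_0^*\theta$ is the stabilization of the homotopy class of $f_0$, followed by the equivalence $\theta$. Hence $f=f_0\circ(\id\times\mu)$ satisfies (1) up to a unit of $[\1,\1]$. We absorb this unit into the equivalence $\Sigma^\infty_\T X\simeq C(Y)\{n\}$.

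We now move $f$ to obtain (2). For $v\in\A^m$ and an alternating $m\times m$ matrix $A$, the formulas
\[
\tau_v(x,y,z)=\bigl(x,\;y+(1-2z-v\cdot x)v,\;z+v\cdot x\bigr),\qquad
\sigma_A(x,y,z)=(x+Ay,y,z)
\]
define self-maps of $Q$. Let $V$ be the vector space of pairs $(v,A)$, and write $(v,A)*q=\sigma_A\tau_v(q)$. Thus $0*q=q$.

We claim that, for each geometric point $q=(x,y,z)$, the set of $(v,A)$ with $(v,A)*q\in D$ has codimension at least $m-1$. Let $y'$ be the second component of $\tau_v(q)$. A point of this set satisfies $x+Ay'=0$. If $y'\neq0$, the map $A\mapsto Ay'$ has rank $m-1$. If $y'=0$, then $x=0$, so $y'=y\pm v$ and $v$ is determined. This proves the claim.

Let $b_1,\dots,b_l$ generate the ideal of $\tilde\partial$. Replace $X$ by $X\times V^l$ and $f$ by
\[
(\chi,w_1,\dots,w_l,p)\mapsto\Bigl(\sum_ib_i(p)w_i\Bigr)*f(\chi,p).
\]
This is again a morphism of pairs. It restricts to $f$ at $w=0$, so (1) still holds. For $p\notin\tilde\partial$, the linear map $w\mapsto\sum_ib_i(p)w_i$ is surjective, so (2) follows from the claim.
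\end{proof}

The morphism $f$ is defined only on $\tilde P$, which is not proper. The next lemma compensates for this. Let $\varphi\colon J=J_1\to\P^1$ be the projection and $L\cong\A^1$ one of its fibers over a rational point. Consider the restriction
\[
r\colon C(J)\to C(L)=\1\{-1\}.
\]
The surface $J$ is the quadric $xy=z(1-z)$, so its tangent bundle is stably trivial, and $J-L\cong\A^2$. Hence $C(J-L)\to C(J)$ is a twist of $\Sigma^\infty_+\A^2\to\Sigma^\infty_+J$, which has a retraction. Therefore $r$ is a split epimorphism.

\begin{lem}\label{lem:finite}
Let $P$ be a projective scheme. There are an integer $e$ and a closed subscheme $W\subset P\times J^e$, finite over $J^e$, such that the map
\[
r^{\wedge e}\colon C_P(P\times J^e)\to\1_P\{-e\}
\]
factors in $\SH(P)$ through the restriction to $C_P(W)$.
\end{lem}

\begin{proof}
Let $\Omega=\{(t,\gamma)\in\A^1\times J\mid\varphi(\gamma)\neq t\}$. This is an $\A^1$-bundle over an $\A^1$-bundle over $\A^1$, so $C_{\A^1}(\Omega)\simeq\1\{-2\}$. The composite
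\begin{equation}\label{eq:null}
C_{\A^1}(\Omega)\to C_{\A^1}(\A^1\times J)\xrightarrow{r}\1\{-1\}
\end{equation}
is null, by homotopy invariance and Lemma~\ref{lem:conn}(2).

Embed $P$ in a projective space with coordinates $x_a$, and let $P_a\subset P$ be the locus $x_a\neq0$. For $a\neq b$, let $\Omega_{ab}\subset P_a\times J$ be the pullback of $\Omega$ along $x_b/x_a\colon P_a\to\A^1$, and let $W_{ab}$ be its closed complement in $P\times J$. The map $C_P(\Omega_{ab})\to\1_P\{-1\}$ induced by $r$ is adjoint to the pullback of \eqref{eq:null} to $P_a$, so it is null. Hence $r$ factors through $C_P(W_{ab})$.

Let $W$ be the fiber product over $P$ of all the $W_{ab}$. Taking smash products gives the required factorization. A geometric fiber of $W\to J^e$ meets each $P_a$ in at most one point, since all the ratios $x_b/x_a$ are prescribed. So $W\to J^e$ is proper and quasi-finite, hence finite.
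\end{proof}

\section{Fibers and extensions}\label{sec:fibers}

\begin{lem}\label{lem:retract}
Let $\beta\colon A\to B$ and $\gamma\colon A'\to B'$ be maps in a stable $\infty$-category. Let $\iota\colon A\to A'$ and $\pi\colon A'\to A$ satisfy $\pi\iota\simeq\id$. Suppose that $\beta\pi$ factors through $\gamma$ and that $\gamma\iota$ factors through $\beta$. Then $\fib(\beta)$ is a retract of $\fib(\gamma)\oplus B[-1]$.
\end{lem}

\begin{proof}
Consider $\delta=(\gamma,\beta\pi)\colon A'\to B'\oplus B$. By the first factorization, $\delta$ differs from $(\gamma,0)$ by an automorphism of the target, so $\fib(\delta)\simeq\fib(\gamma)\oplus B[-1]$. Write $\gamma\iota\simeq w\beta$. The pairs $(\iota,(w,\id))$ and $(\pi,\mathrm{pr}_2)$ extend to maps of arrows $\beta\to\delta\to\beta$. Their composite is an equivalence on sources and targets, hence on fibers.
\end{proof}

\begin{prop}\label{prop:fiber}
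Let $Y$ be an affine scheme, $P_0$ a smooth projective variety, $m_0\in\Z$ and $j\geq0$. The fiber of any map $\alpha\colon C(Y)\to C(P_0)\{m_0\}[-j]$ belongs to $\sS$.
\end{prop}

\begin{proof}
Let $P$, $U$ and $\tilde P$ be as in Section~\ref{sec:moving}, and choose $W\subset P\times J^e$ by Lemma~\ref{lem:finite}. Put $W^\circ=W\times_PU$, and let
\[
\rho\colon C(U)\wedge C(J^e)\to C(W^\circ)
\]
be the restriction. Restricting the factorization of Lemma~\ref{lem:finite} to $U$ and taking compactly supported sections, we find $\kappa\colon C(W^\circ)\to C(U)\{-e\}$ with
\begin{equation}\label{eq:kappa}
\kappa\rho\simeq\id\wedge r^{\wedge e}.
\end{equation}
Since $W$ is affine, the projection $W\to P$ lifts to $\lambda\colon W\to\tilde P$.

These choices being fixed, let $n$ be large, and take $m$, $X$ and $f$ from Proposition~\ref{prop:moving}. Put $d=\dim X$ and write
\[
a=f^*\theta\colon\Sigma^\infty_+X\to C(U)\{m\}.
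\]
We omit twists from the names of maps.

\emph{Step 1: a finite morphism.} Let $f_W=f\circ(\id\times\lambda)\colon X\times W\to Q$, and let $O=f_W^{-1}(Q-D)$. This is an open subscheme of $X\times W^\circ$. Let $Z_W\subset X\times W\times\A^N$ be the pullback of the subscheme $Z$ of Lemma~\ref{lem:link}. The projection
\[
g\colon Z_W\to X\times J^e\times\A^N
\]
is a finite morphism of affine schemes. By Lemma~\ref{lem:link} and base change, $g^*\{N+d\}$ is the composite
\[
\gamma\colon\Sigma^\infty_+X\wedge C(J^e)\to\Sigma^\infty_+X\wedge C(W)\simeq C(X\times W)\{d\}\xrightarrow{f_W^*\theta}C(O)\{d+m\}.
\]
Thus $\fib(\gamma)\in\sS$ by Lemma~\ref{lem:S}(3).

\emph{Step 2: comparison with $a$.} Define
\[
t\colon C(O)\{d\}\to C(X\times W^\circ)\{d\}\simeq\Sigma^\infty_+X\wedge C(W^\circ)\to C(W^\circ),
\]
using the open immersion and then the map $X\to\Spec k$. We claim that
\begin{equation}\label{eq:compare}
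t\gamma\simeq\rho\circ(a\wedge\id).
\end{equation}
Let $p\colon P\to\Spec k$ and $u\colon U\to P$ be the obvious maps, and let $\tilde a\colon p^*\Sigma^\infty_+X\to u_!\1\{m\}$ be the adjoint of $a$. For a $P$-scheme $S$, the projection formula identifies $p_!(\tilde a\wedge C_P(S))$ with a map
\[
a_S\colon\Sigma^\infty_+X\wedge C(S)\to C(S\times_PU)\{m\}.
\]
These maps commute with pullback along proper $P$-morphisms. We have $a_{P\times J^e}=a_P\wedge\id$, and precomposing $a_P$ with the unit $\1\to C(P)$ gives $a$. Since $W\to J^e$ factors through $P\times J^e$, the right side of \eqref{eq:compare} is therefore $a_W$ precomposed with $C(J^e)\to C(W)$.

On the other hand, $\tilde a$ corresponds by adjunction to a class in $\pi^m(X\times P,X\times\partial)$ whose pullback to $X\times\tilde P$ is $f^*\theta$. As $\lambda$ lifts the projection, its pullback to $X\times W$ is $f_W^*\theta$ followed by the inclusion $O\subset X\times W^\circ$. Undoing the adjunction, which amounts to applying $\Sigma^\infty_+X\to\1$, gives $a_W\simeq t\circ f_W^*\theta$. This proves \eqref{eq:compare}.

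\emph{Step 3: the error term is highly connective.} By Proposition~\ref{prop:moving}(2), the complement of $O$ in $X\times W^\circ$ has dimension at most $d+\dim W-(m-1)$. By Lemma~\ref{lem:conn}(1), the cofiber of the first map in $t$ is $(m-1-\dim W)$-connective. The fiber of the last map in $t$ is $C(Y)\wedge C(W^\circ)\{n\}$, which is $(n-\dim Y-\dim W)$-connective. So $F=\fib(t)$ is $(n-c)$-connective for a constant $c$ independent of $n$. By Lemma~\ref{lem:conn}(2), we can choose $n$ so large that
\begin{equation}\label{eq:vanish}
[C(W^\circ),F[1]]=0\quad\text{and}\quad[C(Y)\{-e-m_0\},F]=0.
\end{equation}

\emph{Step 4: the retraction.} Put $A=C(Y)\{n-e\}$ and $B=C(U)\{m-e\}$, and let $\beta=\mu^*\alpha\colon A\to B$. Let
\[
\pi\colon\Sigma^\infty_+X\wedge C(J^e)\to A
\]
be the smash product of the projection $\Sigma^\infty_+X\to C(Y)\{n\}$ with $r^{\wedge e}$. Choose a section $i$ of the first factor and a section $\sigma$ of the second, and put $\iota=i\wedge\sigma$. By \eqref{eq:kappa}, \eqref{eq:compare} and Proposition~\ref{prop:moving}(1),
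\[
\kappa t\gamma\simeq a\wedge r^{\wedge e}\simeq\beta\pi.
\]
By the first part of \eqref{eq:vanish}, $t$ has a section $s$. The difference $\gamma\iota-st\gamma\iota$ lifts to a map $A\to F\{m\}$, which is null by the second part. Hence
\[
\gamma\iota\simeq s\rho\,(a\wedge\id)\,\iota\simeq s\rho\,(\id\wedge\sigma)\,\beta.
\]
Lemma~\ref{lem:retract} now shows that $\fib(\beta)$ is a retract of $\fib(\gamma)\oplus B[-1]$, which lies in $\sS$ by Step~1 and Lemma~\ref{lem:S}. Since $\mu^*$ is a split monomorphism, $\fib(\alpha)\{n-e\}$ is a retract of $\fib(\beta)$.
\end{proof}

Let $\sA$ be the smallest class of spectra that is closed under extensions and retracts and contains $C(P)\{n\}[-j]$ for all smooth projective $P$, all $n\in\Z$ and all $j\geq0$.

\begin{cor}\label{cor:ext}
Let $A\to E\to X$ be a cofiber sequence with $A\in\sA[-1]$ and $X\in\sS$. Then $E\in\sS$.
\end{cor}

\begin{proof}
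Call $A$ \emph{good} if the conclusion holds for every such sequence. If $A\oplus A'$ is good, so is $A$, as one sees by considering $E\oplus A'$. If $A'\to A\to A''$ is a cofiber sequence with $A'$ and $A''$ good, then $E/A'\in\sS$ and hence $E\in\sS$, so $A$ is good.

It remains to treat $A=C(P)\{n\}[-j-1]$. Then $E$ is the fiber of a map $X\to C(P)\{n\}[-j]$. Write $X$ as a retract of some $C(Y)\{n'\}$. Then $E$ is a retract of the fiber of $C(Y)\{n'\}\to X\to C(P)\{n\}[-j]$, and Proposition~\ref{prop:fiber} applies.
\end{proof}

\section{Chow weights and algebraic cobordism}\label{sec:weights}

We shall use the following standard criterion. Let $\mathcal C$ be a class of compact objects in a compactly generated $\infty$-category. An object $G$ is a filtered colimit of objects of $\mathcal C$ if and only if every map from a compact object to $G$ factors through an object of $\mathcal C$. Indeed, under the latter condition $\mathcal C_{/G}$ is filtered and cofinal among the compact objects over $G$. In particular, such objects $G$ are closed under retracts and filtered colimits.

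The compact objects of $\SH(k)$ are dualizable, and they form the thick subcategory generated by the twists of smooth projective varieties, or equally by their duals \cite{Riou}. The slices of $\MGL$ are $s_q\MGL\simeq H\Z\otimes\mathbf L_q\{q\}$, where $\mathbf L$ is the Lazard ring, and the effective cover $f_q\MGL$ is $q$-connective \cite{Hoyois,Spitzweck}. Together with Lemma~\ref{lem:conn}(2), this gives, for compact $K$ and $w\in\Z$,
\begin{equation}\label{eq:slices}
[K,H\Z\{n\}[w]]=0\text{ for all }n\quad\Longrightarrow\quad[K,\MGL\{n\}[w]]=0\text{ for all }n.
\end{equation}
The hypothesis holds when $K$ is a smooth variety and $w>0$.

By \cite[Theorem~4.3.2 and Proposition~5.2.2]{Bondarko}, compact $\MGL$-modules therefore carry a bounded weight structure. Its heart consists of the \emph{pure} modules, that is, the retracts of finite sums of modules $\MGL\wedge C(P)\{n\}$ with $P$ smooth projective. A module $N$ has weights $\leq0$ if and only if $[N,N'[w]]=0$ for all pure $N'$ and $w>0$. In that case it is built from pure modules by nonpositive shifts and finitely many extensions. Applying \eqref{eq:slices} to $K=E\wedge P_+$, we see that if $E$ is compact and $M(E)$ has weights $\leq0$, then so does $\MGL\wedge E$.

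\begin{lem}\label{lem:descent}
If $E\in\SH(k)$ is compact and $\MGL\wedge E$ has weights $\leq0$, then $E\in\sA$.
\end{lem}

\begin{proof}
Let $\sB$ be the class of filtered colimits of objects of $\sA$. It satisfies $\sB[-1]\subset\sB$, and we claim that it is closed under extensions. Let $G'\to G\to G''$ be a cofiber sequence with outer terms in $\sB$, and let $K\to G$ be a map with $K$ compact. Factor $K\to G''$ through $A''\in\sA$, let $K'$ be the fiber of $K\to A''$, and factor $K'\to G'$ through $A'\in\sA$. Then $K\to G$ factors through $K\sqcup_{K'}A'$, which is an extension of $A''$ by $A'$.

The spectrum $\MGL$ is a filtered colimit of Thom spectra of rank zero over Grassmannians. By the Schubert stratification, each of these is an iterated extension of spheres $\1\{c\}$, and the open cell gives the unit. Hence $\MGL\wedge\sB\subset\sB$, and $I\wedge\sB\subset\sB[-1]$, where $I$ is the fiber of $\1\to\MGL$.

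The union of the classes $\sA[s]$ is thick, so $E\in\sA[s]$ for some $s\geq0$. Then $I^{\wedge s}\wedge E\in\sB$. The hypothesis implies that $\MGL\wedge E\in\sB$, and therefore $I^{\wedge a}\wedge\MGL\wedge E\in\sB$ for all $a\geq0$. Descending induction on $a$, using the cofiber sequences
\[
I^{\wedge(a+1)}\wedge E\to I^{\wedge a}\wedge E\to I^{\wedge a}\wedge\MGL\wedge E,
\]
gives $E\in\sB$. Since $E$ is compact, it lies in $\sA$.
\end{proof}

\begin{prop}\label{prop:S}
A compact spectrum $E$ belongs to $\sS$ if and only if $M(E)$ has weights $\leq0$.
\end{prop}

\begin{proof}
Necessity follows from Lemma~\ref{lem:conn}(1). Conversely, suppose that $M(E)$, and hence $\MGL\wedge E$, has weights $\leq0$. A weight decomposition gives a map $\MGL\wedge E\to N$ with $N$ pure, through which every map from $\MGL\wedge E$ to a pure module factors. Adding a summand, we may assume that $N$ is a finite sum of modules $\MGL\wedge C(P)\{n\}$. By compactness, the adjoint map factors as $E\to X\to N$, where $X$ is a finite sum of Thom spectra over products of Grassmannians with smooth projective varieties. Then $X\in\sS$, and $\MGL\wedge X$ is pure.

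Let $A$ be the fiber of $E\to X$. For $N'$ pure and $w\geq0$, we have an exact sequence of groups of maps in $\SH(k)$
\[
[X,N'[w]]\to[E,N'[w]]\to[A,N'[w]]\to[X,N'[w+1]]=0.
\]
The second group vanishes for $w>0$, and the first map is surjective for $w=0$. So $\MGL\wedge A[1]$ has weights $\leq0$. By Lemma~\ref{lem:descent} we have $A\in\sA[-1]$, and Corollary~\ref{cor:ext} gives $E\in\sS$.
\end{proof}

\section{Hilbert schemes and group completion}\label{sec:hilb}

Let $U$ be a smooth affine variety. Let $\sF(U)$ be the presheaf whose value on $V$ is the groupoid of finite syntomic $V$-schemes with a map to $U$, and let $\sF^\fr(U)$ be its framed version. Both are commutative monoids under disjoint union. We need three known facts.

First, by \cite[\S3.5]{EHKSY1} and \cite[\S\S3.4 and 4.1]{EHKSY3},
\[
\Omega^\infty_\T\Sigma^\infty_+U\simeq\Lmot(\sF^\fr(U)^\gp),\qquad
\Omega^\infty_\T(\MGL\wedge U_+)\simeq\Lmot(\sF(U)^\gp).
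\]
Second, these spaces are the group completions in Nisnevich sheaves of $\Lmot\sF^\fr(U)$ and $\Lmot\sF(U)$. This follows from \cite[Theorem~3.4.11]{EHKSY1}, as in the proof of \cite[Corollary~4.2]{BEHKSY}.

Third, adding an embedding in $\A^\infty$, and in the framed case a compatible trivialization of the conormal sheaf, does not change the motivic homotopy types of these presheaves \cite[\S\S2.3 and 5.1]{EHKSY1}, \cite[\S3.5]{EHKSY3}. They then become filtered colimits of finite disjoint unions of Weil restrictions of $U$ along the universal families over $\Hilb^\fr_d(\A^n)$ or $\Hilb_d^{\mathrm{lci}}(\A^n)$. These Weil restrictions are smooth varieties. So $\Lmot\sF^\fr(U)$ and $\Lmot\sF(U)$ are ind-smooth.

The next lemma uses the classical trick of adding a high power of a monic polynomial to an equation, as in \cite{MohanKumar}.

\begin{lem}\label{lem:inverse}
Suppose that $U$ is equidimensional with trivial tangent bundle. Let $V=\Spec R$ be a local $k$-scheme and $Z\in\sF(U)(V)$. Then there is a $Z'\in\sF(U)(V)$ such that $Z\sqcup Z'$ is $\A^1$-homotopic to a section defined over $k$. The same is true for $\sF^\fr(U)$.
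\end{lem}

\begin{proof}
We may assume that $Z$ has degree $\delta\geq1$. Lift $Z\to V\times U$ to a closed immersion into $V\times U'$, where $U'=U\times\A^N$ has dimension $n\geq1$, and let $I$ be its ideal. As $Z$ is semilocal, $I/I^2$ has a basis given by elements $\phi_1,\dots,\phi_n\in I$. In the framed case we choose a basis inducing the given framing, which is possible because $\mathrm{GL}_n(\sO(Z))\to K_1(Z)$ is surjective.

Let $(x_1,\dots,x_n)\colon U'\to\A^n$ be finite, and let $p_i$ be the characteristic polynomial of $x_i$ on $\sO(Z)$. For $\ell\geq2$, let $H\subset V\times\A^1\times U'$ be defined by the $n$ equations
\[
(1-t)\bigl(\phi_i+p_i(x_i)^\ell\bigr)+t\,x_i^{\ell\delta}=0.
\]
Choose finitely many generators of $\sO(V\times\A^1\times U')$ as a module over $R[t][x_1,\dots,x_n]$, and filter this module by degree in the $x_i$. Multiplication by $\phi_i$ raises the filtration by a bounded amount. For large $\ell$, the $i$th equation thus equates $x_i^{\ell\delta}$ with an operator that raises the filtration by less than $\ell\delta$. So $H$ is finite over $V\times\A^1$. It is then syntomic, and it is framed by its equations.

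At $t=0$ the equations are congruent to the $\phi_i$ modulo $I^2$, so $H_0=Z\sqcup Z'$, with the given framing on $Z$. The fiber $H_1$ is defined over $k$.
\end{proof}

\begin{lem}\label{lem:cyclic}
The cyclic permutation of three points is trivial in $\pi_1(\Lmot\sF(\Spec k))(k)$.
\end{lem}

\begin{proof}
Sending a nonzero binary cubic form to its zero scheme in $\P^1$ defines a map $\A^4-0\to\sF(\Spec k)$. The element $g\in\mathrm{SL}_2(k)$ given by $(x,y)\mapsto(y,-x-y)$ fixes the form $F=xy(x+y)$ and permutes its roots cyclically. Choose $g_t\in\mathrm{SL}_2(k[t])$ with $g_0=1$ and $g_1=g$. The path $g_tF$ is a loop in $\A^4-0$. The corresponding family is trivialized by $g_t$, so the image of this loop is the cyclic permutation or its inverse. But $\A^4-0\simeq S^3\wedge\Gm^{\wedge4}$ is $\A^1$-simply connected \cite[Theorem~6.38]{Morel}.
\end{proof}

\begin{prop}\label{prop:hilb}
Let $U$ be a smooth variety. Then $\Omega^\infty_\T\Sigma^\infty_+U\simeq\sX^+$ for an ind-smooth space $\sX$, and $\Omega^\infty_\T(\MGL\wedge U_+)$ is ind-smooth.
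\end{prop}

\begin{proof}
Replacing $U$ by a vector bundle over a Jouanolou device, we may assume that it is affine and equidimensional with trivial tangent bundle. Let $\sM$ be $\Lmot\sF^\fr(U)$ or $\Lmot\sF(U)$, and let $S$ be a set of representatives for $\pi_0\sM(k)$. The telescope $\tel_S(\sM)$ of \cite[\S3]{BEHKSY} is obtained from $\sM$ by filtered colimits, so it is ind-smooth.

Motivic localization is surjective on Nisnevich sheaves of connected components \cite[\S2, Corollary~3.22]{MV}. By Lemma~\ref{lem:inverse}, the sheaf $\pi_0(\sM)[S^{-1}]$ is therefore a group. Under this hypothesis, \cite[Corollary~3.4]{BEHKSY} states that $\tel_S(\sM)^+\simeq\sM^\gp$. This proves the first assertion.

The monoid $\sM=\Lmot\sF(U)$ is a module over $\Lmot\sF(\Spec k)$. By Lemma~\ref{lem:cyclic}, the cyclic permutation of $x+x+x$ is trivial for every global section $x$ of $\sM$. By \cite[Proposition~5.1]{BEHKSY}, this implies that $\tel_S(\sM)\to\sM[S^{-1}]$ is an equivalence. The target is grouplike, so it is $\sM^\gp$. This proves the second assertion.
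\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(1)\Rightarrow(2)$ follows from Proposition~\ref{prop:S} and Lemma~\ref{lem:model}. By Proposition~\ref{prop:hilb}, (2) implies (3) and (4).

Assume (3) or (4), and let $G$ be $E$ or $\MGL\wedge E$ accordingly. The plus construction does not change suspension spectra. So, in both cases and for all large $n$, $\Sigma^\infty_\T\Omega^\infty_\T(G\{n\})$ is a retract of a filtered colimit of spectra $\Sigma^\infty_+U$ with $U$ smooth. We have
\[
G\simeq\colim_n\bigl(\Sigma^\infty_\T\Omega^\infty_\T(G\{n\})\bigr)\{-n\},
\]
and $E$ is compact. Hence the canonical map $E\to G$ factors through some $\Sigma^\infty_+U\{-n\}$. The map $M(E)\to M(G)$ has a retraction; in the second case it comes from the orientation $\MGL\to H\Z$. So $M(E)$ is a retract of $M(U)(-n)[-2n]$, and (1) holds.
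\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each statement, the necessity of the weight condition follows from Lemma~\ref{lem:conn}(1), together with duality for (2). We prove sufficiency.

(1) By Proposition~\ref{prop:S}, a suspension of $\Sigma^\infty_\T K$ is a retract of $\Sigma^\infty_\T K_r$, where $K_r=\A^r/(\A^r-Y)$ for some closed $Y\subset\A^r$. Both spaces are compact. So the two maps and the homotopy that exhibit the retraction exist unstably after smashing with some $\T^s$. The space $K_r\wedge\T^s\simeq K_{r+s}$ is a smooth affine variety by Lemma~\ref{lem:model}.

(2) The dual $E^\vee$ is a retract of a twist of $C(Y_0)$, with $Y_0$ affine. Let $\bar Y$ be a projective closure of $Y_0$, and glue two copies of $\bar Y$ along $\bar Y-Y_0$. The resulting scheme $Y$ is finite over $\bar Y$, hence projective. The cofiber sequence $C(Y_0)\to C(Y)\to C(\bar Y)$ is split by the fold map. So a twist of $E$ is a retract of $C(Y)^\vee\simeq\Sigma^\infty_\T Y_+$. Multiplying $Y$ by a projective space makes the twist as large as desired.

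(3) The motive $M$ is a retract of an iterated extension $M'$ of motives $M(C(P)\{n\}[-j])_\Q$ with $P$ smooth projective and $j\geq0$. By Morel's theorem \cite[\S16.2]{CD}, $\DM(k,\Q)$ is a direct factor of $\SH(k)_\Q$. Hence, for compact spectra $E_1$ and $E_2$, every map $M(E_2)_\Q\to M(E_1)_\Q[1]$ has a nonzero integer multiple that comes from a map $E_2\to E_1[1]$. Passing to this multiple does not change the fiber. By induction, $M'\simeq M(E)_\Q$ for some $E\in\sA$, and Theorem~\ref{thm:main} applies to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Let $N$ be an $\MGL$-module retract of $\MGL\wedge P_+$, with $P$ smooth projective. We show that $\Omega^\infty_\T N$ is a filtered colimit of smooth projective varieties. By Proposition~\ref{prop:hilb}, every map to it from a compact motivic space factors through a smooth variety $U$. Let $\bar U$ be a smooth projective compactification. Stratifying $\bar U-U$, we see that $\Sigma^\infty_\T(\bar U/U)$ is an iterated extension of spectra $\Sigma^\infty_+Z\{c\}$ with $Z$ smooth. By \eqref{eq:slices} and duality for $P$, we have $[\Sigma^\infty_+Z\{c\},N[1]]=0$. Hence every map $U\to\Omega^\infty_\T N$ extends to $\bar U$, and the criterion of Section~\ref{sec:weights} applies.

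This proves (1), because $\Sigma^n_\T(\MGL\wedge X_+)$ is a retract of $\MGL\wedge(X\times\P^n)_+$.

For (2), suppose that $M(E)$ is a Chow motive. Then $\MGL\wedge E$ and its dual both have weights $\leq0$, so $\MGL\wedge E$ is pure. All its large twists are therefore modules $N$ as above. Conversely, suppose that the infinite loop spaces are filtered colimits of smooth projective varieties. The argument for $(4)\Rightarrow(1)$ in Theorem~\ref{thm:main} then exhibits a twist of $M(E)$ as a retract of the motive of a smooth projective variety.
\end{proof}

\end{document}
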